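\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-Euclidean steepest descent curves can have doubly exponential length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex function on $\R^n$ has gradient curves with respect to every norm.
For the Euclidean norm they are self-contracted, and their length is at most
$n^{O(n)}$ times the distance from the starting point to a minimizer. We prove
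that for the $\ell_p$ norm with any $p\neq 2$, $1\le p\le\infty$, the largest
ratio of the length of a gradient curve to its diameter is $\exp\exp\Theta(n)$,
and the largest ratio of the length to the initial distance from a minimizer is
$\exp\exp\exp\Theta(n)$. The upper bounds hold for all norms. The same triple
exponential is the order of the best constant in the $1/t$ convergence rate of
the gradient flow, and of the competitive ratio of greedy nested convex body
chasing.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an $n$-dimensional normed space and $f\colon E\to\R$ a convex
function. A gradient curve of $f$ moves at almost every time in a direction in
which $f$ decreases fastest per unit of length, length being measured by the
norm of $E$. For the $\ell_\infty$ norm and the spectral norm these curves are
continuous versions of sign descent and spectral descent. We ask how long they
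can be.

For the Euclidean norm a gradient curve $\theta$ is \emph{self-contracted} in
the sense of~\cite{DLS}: for every $T$ the distance from $\theta(t)$ to
$\theta(T)$ is nonincreasing for $t\le T$. The length of such a curve is at most
$n^{O(n)}$ times the distance between its endpoints. This goes back to Manselli
and Pucci~\cite{MP}, see also~\cite{DDDL,GBR}; exponential upper and lower bounds
are announced in~\cite{ABCGL}. Answering a question of Lemenant~\cite{Le},
Stepanov and Teplitskaya~\cite{ST} proved that in every finite-dimensional normed
space the length of a self-contracted curve is controlled by its diameter, and
also by the distance between its endpoints. The metric theory was developed
further in~\cite{DDD,LOZ,Oh1}. For a non-Euclidean norm, however, it does not
reach the curves that motivated it. Gradient curves need not be self-contracted
there, as is pointed out in~\cite{Oh1}, and the gradient flow is not a
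contraction~\cite{OS,Oh2}. Accordingly, convergence rates for non-Euclidean
descent are stated in terms of the size of the initial sublevel set, or under a
similar a priori bound, rather than in terms of the initial distance to a
minimizer~\cite{KLOS,RQ}.

Here we find the order of growth of both length constants for gradient curves.
In $\ell_p^n$ with any $p\ne2$, the constant relative to the diameter is doubly
exponential in $n$, and the constant relative to the distance between the
endpoints is triply exponential. No norm behaves worse. Thus a gradient curve in
$\ell_p^n$ may start at distance one from a minimizer and move to distance
$\exp\exp\exp(n/20)$ from it before returning, whereas for $p=2$ the distance
never increases.

The lower bounds come from a construction that squares the length of a polygonal
line at the cost of two dimensions and of a small error in the direction of
descent. The error is then removed by a fine zigzag in auxiliary variables, which
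is possible exactly when $p\ne2$. The zigzag is the usual device of lamination.
Long curves for a different relaxation of self-contractedness were built
in~\cite{DDD}, and the realization of curves as Euclidean gradient curves was
studied in~\cite{DL}. For the upper bounds we use the mean width, as
in~\cite{MP}, together with an induction on the dimension that treats nearly
degenerate directions separately, in the spirit of~\cite{ST}.

\section{Notation and preliminaries}

The Euclidean scalar product and norm are $x\cdot y$ and $|x|$, and $|x|_p$ is
the norm of $\ell_p^n$. The norm of a general space $E$ is $\|\cdot\|$ and the
dual norm is $\|\cdot\|_*$. A nonzero functional $\xi$ \emph{norms} a vector $v$
if $\xi(v)=\|\xi\|_*\|v\|$. All curves are locally absolutely continuous. By
$\ell(\theta)$ and $\diam\theta$ we mean the length and the diameter of
$\theta$ in the norm of $E$. We write $\exp_2=\exp\circ\exp$ and
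$\exp_3=\exp\circ\exp_2$.

A curve $\theta\colon I\to E$, where $I\subset\R$ is an interval, is a
\emph{steepest descent curve} if for almost every $t$ with $\theta'(t)\ne0$ there
is a functional $\nu_t$ that norms $-\theta'(t)$ and satisfies
\[
 \nu_t(\theta(s)-\theta(t))\le0\qquad\text{for all }s>t.
\]
For the Euclidean norm this is the differential form of self-contractedness. A
point $z$ is a \emph{target} of $\theta$ if the $\nu_t$ can be chosen so that
also $\nu_t(z-\theta(t))\le0$. The final point of $\theta$, if there is one, is a
target. There are two basic examples.

First, $\theta$ is a \emph{gradient curve} of a convex function
$f\colon E\to\R$ if for almost every $t$ there is
$\xi_t\in\partial f(\theta(t))$ with
$-\xi_t(\theta'(t))=\|\xi_t\|_*^2=\|\theta'(t)\|^2$. By the chain rule,
$(f\circ\theta)'=-\|\xi_t\|_*^2$ almost everywhere. Hence $\theta$ is a steepest
descent curve, with $\nu_t=\xi_t$, and every minimizer of $f$ is a target.

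Second, given a point $x_0$ and nonempty closed convex sets
$K_1\supset\dots\supset K_m$, the \emph{greedy algorithm} takes for $x_i$ a
point of $K_i$ nearest to $x_{i-1}$. If $x_i\neq x_{i-1}$, separating $K_i$ from
the open ball of radius $\|x_{i-1}-x_i\|$ about $x_{i-1}$ gives a functional that
norms $x_{i-1}-x_i$ and attains its maximum over $K_i$ at $x_i$. So the polygonal
line $x_0\dots x_m$ is a steepest descent curve, and every point of $K_m$ is a
target.

A \emph{descent polygon} is a sequence of distinct points $z_0,\dots,z_m$,
$m\ge1$, for which there are functionals $\xi_0,\dots,\xi_{m-1}$ such that
\begin{equation}\label{eq:polygon}
 \xi_i\ \text{norms}\ z_{i+1}-z_i,\qquad \xi_i(z_i-z_s)>0\quad\text{for all }s<i.
\end{equation}
We identify it with the polygonal line traversed \emph{from $z_m$ to $z_0$}. By
Lemma~\ref{lm:function}, this line is a gradient curve of a piecewise affine
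convex function minimal at $z_0$, and it is also a path of the greedy algorithm.

\section{Main results}

Our first theorem provides the long curves.

\begin{theorem}\label{th:lower}
Let $1\le p\le\infty$, $p\ne2$. For every $n\ge n_0(p)$ the space $\ell_p^n$
contains two descent polygons $\theta_1$ and $\theta_2$, hence two gradient
curves of convex functions ending at minimizers, such that
\begin{itemize}
\item[(i)] $\ell(\theta_1)\ge\exp_2(n/20)\,\diam\theta_1$;
\item[(ii)] the edge along which $\theta_2$ arrives at the minimizer has length at
least $\exp_3(n/20)$ times the distance between the endpoints of $\theta_2$.
\end{itemize}
\end{theorem}

The second shows that both orders of growth are optimal, up to the constant in
the top exponent.

\begin{theorem}\label{th:upper}
There is an absolute constant $C$ such that every steepest descent curve
$\theta\colon I\to E$ in an $n$-dimensional normed space satisfies
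\begin{itemize}
\item[(i)] $\ell(\theta)\le\exp_2(Cn)\,\diam\theta$;
\item[(ii)] $\ell(\theta)\le\exp_3(Cn)\,\|\theta(0)-z\|$, if $0=\min I$ and $z$
is a target of $\theta$.
\end{itemize}
\end{theorem}

Let $R(E)$ be the least constant such that
\[
 f(\theta(t))-f(z)\le R(E)\,\frac{\|\theta(0)-z\|^2}{t},\qquad t>0,
\]
for every convex $f$, every minimizer $z$ of $f$, and every gradient curve
$\theta$ of $f$ starting at time $0$. Let $G(E)$ be the competitive ratio of the
greedy algorithm, that is, the least constant such that always
$\sum_i\|x_i-x_{i-1}\|\le G(E)\dist(x_0,K_m)$. For the Euclidean norm it is
classical that $R(E)\le1/2$, and $G(E)\le n^{O(n)}$ by~\cite{ABCGL}.

\begin{corollary}\label{co:rates}
For every $n$-dimensional normed space, $R(E)$ and $G(E)$ are at most
$\exp_3(C'n)$ with an absolute constant $C'$. For $E=\ell_p^n$ with $p\ne2$ and
$n\ge n_0(p)$, both are at least $\exp_3(n/20)$.
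\end{corollary}

\begin{proof}
The bounds on $G(E)$ follow from Theorems~\ref{th:lower}(ii)
and~\ref{th:upper}(ii) and Lemma~\ref{lm:function}. For a gradient curve put
$e(t)=f(\theta(t))-f(z)$ and $\rho=\sup_t\|\theta(t)-z\|$. By convexity
$e\le\rho\|\xi_t\|_*$, so $\rho^2e'\le-e^2$ and $e(t)\le\rho^2/t$.
Theorem~\ref{th:upper}(ii) gives $\rho\le(1+\exp_3(Cn))\|\theta(0)-z\|$.

Conversely, let $\lambda$ be the length of the last edge of $\theta_2$. Along it
the function of Lemma~\ref{lm:function} has constant slope $M$, and the curve has
speed $M$. The midpoint of this edge is reached at a time $t\ge\lambda/(2M)$, and
then $e(t)=M\lambda/2$. Thus $te(t)\ge\lambda^2/4$, whence
$R(\ell_p^n)\ge\exp_3(n/20)^2/4\ge\exp_3(n/20)$.
\end{proof}

\begin{remark}
By the Hahn--Banach theorem, a descent polygon in a subspace is a descent polygon
in the whole space. The lower bounds therefore hold for $n\times n$ matrices with
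any Schatten norm other than the Frobenius norm, including the spectral and
nuclear norms.
\end{remark}

\begin{remark}
For $1<p<\infty$ the long curves are caused neither by nonuniqueness of the flow
nor by lack of smoothness of the function; see Remark~\ref{rm:smooth}.
\end{remark}

Theorem~\ref{th:lower} is proved in Sections~\ref{sec:heart}
and~\ref{sec:lp}. Section~\ref{sec:upper}, which is independent of them, contains
the proof of Theorem~\ref{th:upper}.

\section{The heart of the proof: descent with a small error}\label{sec:heart}

We begin with an easier problem, in which the Euclidean direction of descent may
be missed by a small fixed amount. Time is reversed, as in~\eqref{eq:polygon}.

\begin{definition}
Let $0<\alpha\le1/4$. An \emph{$\alpha$-chain} in $\R^d$ is a sequence of points
$y_0,\dots,y_m$, $m\ge1$, together with numbers $\tau_i>0$ and vectors
$v_i,\nu_i$, $0\le i<m$, such that $y_{i+1}-y_i=\tau_iv_i$,
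\begin{equation}\label{eq:support}
 \nu_i\cdot(y_i-y_s)\ge0\qquad\text{for all }s<i,
\end{equation}
and for each $i$ there is a signed coordinate vector $e$ with
$|v_i-e|_1\le\alpha$ and $|\nu_i-e|_1\le\alpha$. The \emph{weight} of the chain
is $\sum_i\tau_i$. Its \emph{gain} is the weight divided by the
$\ell_1$-diameter.
\end{definition}

\begin{proposition}\label{pr:chains}
For every $\alpha\in(0,1/4]$ there is $d_0$ such that for all $k\ge0$
\begin{itemize}
\item[(i)] $\R^{d_0+2k}$ contains an $(\alpha/2)$-chain of gain at least $2^{2^k}$;
\item[(ii)] $\R^{d_0+2k+1}$ contains an $\alpha$-chain in which $\tau_0=1$,
$v_0=\nu_0$ is a coordinate vector, and
$|y_m-y_0|_1\le2\exp(-\alpha^22^{2^k}/32)$.
\end{itemize}
\end{proposition}

The main step is to run a given chain many times while drifting slowly back and
forth along a rising parabola.

\begin{lemma}\label{lm:square}
Let $\beta>0$ and $\alpha+2\beta\le1/4$. If $\R^d$ contains an $\alpha$-chain of
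gain $L\ge4\beta^{-3}$, then $\R^{d+2}$ contains an $(\alpha+2\beta)$-chain of
gain at least $\beta^5L^2/200$.
\end{lemma}

\begin{proof}
Scale the given chain to have $\ell_1$-diameter $1$ and weight $L$. Put
$M=\lfloor\beta^3L/4\rfloor$, so that $M\ge\beta^3L/8$.

{\sc Step 1}. In the plane let $P(a,r)=(a,r-a^2)$ and
$\lambda_a(a',b')=b'+2aa'$. Then
\begin{equation}\label{eq:parabola}
 \lambda_a(P(a',r))=r+a^2-(a'-a)^2.
\end{equation}
We list $M^3$ oriented segments, called \emph{runs}, in $M^2$ consecutive sweeps.
In sweep number $j$ put $r=2j$ and take the segments
\[
 \text{from}\quad P(a-\sigma,r+1)\quad\text{to}\quad P(a,r),
\]
where $\sigma=1$ and $a=1,\dots,M$ if $j$ is odd, while $\sigma=-1$ and
$a=M-1,\dots,0$ if $j$ is even. Each run after the first starts directly above the
end of the preceding one, higher by $1$ or by $3$.

Fix the run ending at $P(a,r)$. By~\eqref{eq:parabola},
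\begin{equation}\label{eq:depth}
 \lambda_a=r+a^2\ \text{on this run},\qquad
 \lambda_a\le r+a^2-1\ \text{on all earlier runs}.
\end{equation}
Indeed, an endpoint $P(a',r')$ of an earlier run has either $r'\le r-1$, or
$r'=r$ and $|a'-a|\ge1$, or $r'=r+1$ and $|a'-a|\ge2$.

{\sc Step 2}. Let $S(a,b)=(\beta La,\,2b/\beta)$ and
$n_a=(4a/(\beta^2L),\,1)$. Then $\beta n_a\cdot S(\cdot)=2\lambda_a(\cdot)$, and
the first coordinate of $n_a$ lies in $[0,\beta]$ for $0\le a\le M$. To the run
from $Q$ to $Q'=P(a,r)$ we assign the points
\[
 \Bigl(y_i,\ S\Bigl(Q+\frac{\tau_0+\dots+\tau_{i-1}}{L}(Q'-Q)\Bigr)\Bigr)
 \in\R^d\times\R^2,\qquad i=0,\dots,m.
\]
The new chain consists of all these points, run after run.

Since $Q'-Q=\sigma(1,-2a)$, an edge within a run equals
$\tau_i\bigl(v_i,\ \sigma\beta,\ -4\sigma a/(\beta L)\bigr)$, where
$4a/(\beta L)\le\beta^2$. We give it the vector $(\nu_i,\beta n_a)$. Both errors
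increase by at most $2\beta$. Condition~\eqref{eq:support} for earlier points of
the same run is inherited from the given chain, because $\lambda_a$ is constant
on the run. For points of earlier runs, the component $\beta n_a$ contributes at
least $2$ by~\eqref{eq:depth}, and the component $\nu_i$ contributes at least
$-|\nu_i|_\infty\ge-2$.

The edge joining this run to the next one is $(y_0-y_m,\,0,\,\tau)$ with
$\tau\in\{2/\beta,6/\beta\}$. We give it the number $\tau$ and the vector
$(0,n_a)$. Both errors with respect to the last coordinate vector are at most
$\beta$, and~\eqref{eq:support} follows from~\eqref{eq:depth}.

{\sc Step 3}. The new weight is at least $M^3L$. The runs lie in a rectangle of
width $M$ and height $3M^2$, so the new $\ell_1$-diameter is at most
$1+\beta LM+6M^2/\beta\le3\beta LM$. The gain is therefore at least
$M^2/(3\beta)\ge\beta^5L^2/192$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:chains}]
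{\sc Step 1}. Put $\alpha'=\alpha/4$. Start at the origin of $\R^{d_0}$ and
perform $d_0$ rounds. In each round first increase the first coordinate by $1$,
with $\nu=e_1$. Then, for $l=2,\dots,d_0$, move the $l$-th coordinate from $0$ to
$\alpha'$ in odd rounds, and back to $0$ in even rounds, with
$\nu=\pm e_l+\alpha'e_1$ and the sign of the move. Each earlier point either has
the same first and $l$-th coordinates as the current one, or has first coordinate
smaller by at least $1$. So~\eqref{eq:support} holds. This $\alpha'$-chain has
weight at least $d_0(d_0-1)\alpha'$ and $\ell_1$-diameter at most $2d_0$. Its
gain $L_0$ is at least $\alpha'(d_0-1)/2$.

{\sc Step 2}. Apply Lemma~\ref{lm:square} repeatedly, with
$\beta_k=2^{-k-4}\alpha$, $k=0,1,\dots$. The error stays below
$\alpha/4+2\sum_k\beta_k=\alpha/2$. If $L_k$ is the gain after $k$ steps and
$X_k=\beta_k^5L_k/6400$, the lemma gives $X_{k+1}\ge X_k^2$. Choose $d_0$ so that
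$X_0\ge2$. Then $L_k\ge X_k\ge2^{2^k}$, and the hypothesis
$L_k\ge4\beta_k^{-3}$ holds at every step. This proves (i).

{\sc Step 3}. Take the chain from (i), with gain $L$, and put $\beta=\alpha/4$.
Translate and scale it so that $y_0=0$ and its $\ell_1$-diameter is $\beta$. Its
weight is then $\beta L$, and $\tau_i\le2\beta$. Let $r_0=1$ and
$r_{i+1}=r_i/(1+\beta\tau_i)$, and consider the points
\[
 0,\quad r_0(y_0,1),\quad r_1(y_1,1),\quad\dots,\quad r_m(y_m,1).
\]
The first edge is the last coordinate vector, which we also take as its $\nu$.
The edge starting at $r_i(y_i,1)$ equals
$r_{i+1}\tau_i\bigl((v_i,0)-\beta(y_i,1)\bigr)$, and we give it the vector
$(\nu_i,-\nu_i\cdot y_i)$. Both errors increase by at most $2\beta$. The
corresponding functional vanishes at $0$ and at $r_i(y_i,1)$, and takes the value
$r_s\,\nu_i\cdot(y_s-y_i)\le0$ at $r_s(y_s,1)$ for $s<i$. We have thus obtained an
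$\alpha$-chain. Since $\log(1+x)\ge x/2$ on $[0,1]$, its last point has
$\ell_1$-norm at most $2r_m\le2\exp(-\beta^2L/2)$, which proves (ii).
\end{proof}

\subsection*{From approximate to exact descent}

Two difficulties separate Proposition~\ref{pr:chains} from
Theorem~\ref{th:lower}.
\begin{itemize}
\item[(i)] A descent polygon allows no error: for $1<p<\infty$ the direction of an
edge determines its functional. We will add an auxiliary velocity whose sign
alternates rapidly. It produces almost no displacement, but for $p\ne2$ it
changes the norming functional in the original variables.
\item[(ii)] This change is multiplicative in each coordinate, so it cannot
correct a coordinate that vanishes. We will first apply a Hadamard matrix, which
brings all coordinates of $v_i$ and $\nu_i$ close to $\pm1$.
\end{itemize}

\section{Passage to $\ell_p$}\label{sec:lp}

We identify $\R^d\times\R^d$ with $\ell_p^{2d}$ by setting
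$\|(x,w)\|=|(x+w,x-w)|_p$. The functional
$(\mu,\omega)\colon(x,w)\mapsto\mu\cdot x+\omega\cdot w$ is then represented, up
to a factor $2$, by the vector $(\mu+\omega,\mu-\omega)$. The reflection
$w\mapsto-w$ is an isometry. So if $(\mu,\omega)$ norms $(u,a)$, then
$(\mu,-\omega)$ norms $(u,-a)$.

\begin{lemma}\label{lm:norming}
For every $p\ne2$ there is $\alpha=\alpha(p)\in(0,1/8]$, independent of $d$, with
the following property. If $h\in\{-1,1\}^d$, $|u-h|_\infty\le2\alpha$ and
$|\mu-h|_\infty\le2\alpha$, then there are $a,\omega\in\R^d$ such that
$(\mu,\omega)$ norms $(u,a)$ and $|\omega\cdot a|<\mu\cdot u$.
\end{lemma}

\begin{proof}
After changing signs of coordinates we may assume $h=(1,\dots,1)$.

Let $1<p<\infty$ and
$\psi(s,b)=\frac12\bigl((s+b)^{p-1}+(s-b)^{p-1}\bigr)$. As $p\ne2$, the function
$s^{p-1}$ is strictly convex or strictly concave, so
$\psi(1,0)\ne\psi(1,1/2)$. Fix $\kappa$ strictly between these two numbers. If
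$\alpha$ is small enough, $\kappa\mu_k$ lies between $\psi(u_k,0)$ and
$\psi(u_k,1/2)$ for every $k$. Choose $a_k\in[0,1/2]$ with
$\psi(u_k,a_k)=\kappa\mu_k$. Then there is $\omega_k$ with
\[
 \kappa(\mu_k\pm\omega_k)=(u_k\pm a_k)^{p-1}\qquad\text{for both signs},
\]
and this says that $(\mu,\omega)$ norms $(u,a)$. Moreover $|\omega_k|\le\mu_k$ and
$0\le a_k<u_k$, which gives the inequality.

For $p=\infty$ take $a_k=1+2\alpha-u_k$ and $\omega=\mu$. The vector
$(2\mu,0)$ norms $(u+a,u-a)$ in $\ell_\infty^{2d}$, since
$|u_k-a_k|\le u_k+a_k=1+2\alpha$. Also $0\le a_k\le4\alpha<u_k$.

For $p=1$ take $a=u$ and $\omega_k=1+2\alpha-\mu_k$. The vector
$(\mu+\omega,\mu-\omega)$ norms $(2u,0)$ in $\ell_1^{2d}$, since
$|\mu_k-\omega_k|\le\mu_k+\omega_k=1+2\alpha$. Also
$0\le\omega_k\le4\alpha<\mu_k$.
\end{proof}

\begin{proposition}\label{pr:lift}
Let $p\ne2$ and $\alpha=\alpha(p)$, and let $d$ be a power of $2$. Given an
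$\alpha$-chain $y_0,\dots,y_m$ in $\R^d$ of weight $W$ and $\ell_1$-diameter $D$,
there is a descent polygon in $\ell_p^{2d}$ of length at least $W/2$ and diameter
at most $4dD$, whose endpoints are at distance at most $2d|y_m-y_0|_1$. If
$v_0=\nu_0$ is a coordinate vector, its edge $[z_0z_1]$ can be taken of length at
least $\tau_0$.
\end{proposition}

\begin{proof}
{\sc Step 1}. Put $\tilde\nu_0=\nu_0$ and
$\tilde\nu_i=\nu_i+\frac\alpha2\tilde\nu_{i-1}$. By induction, $\tilde\nu_i$ is
within $\ell_1$-distance $2\alpha$ of the signed coordinate vector attached to
the $i$-th edge. In particular $\tilde\nu_i\cdot v_i>0$. A second induction gives
$\tilde\nu_i\cdot(y_i-y_s)>0$ for $s<i$, by~\eqref{eq:support} and
\[
 \tilde\nu_{i-1}\cdot(y_i-y_s)
 =\tau_{i-1}\tilde\nu_{i-1}\cdot v_{i-1}+\tilde\nu_{i-1}\cdot(y_{i-1}-y_s)>0 .
\]

Let $H$ be a $d\times d$ Hadamard matrix, that is, a matrix with entries $\pm1$
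and $H^TH=d\,\mathrm{Id}$. Put $x_i=Hy_i$, $u_i=Hv_i$ and $\mu_i=H\tilde\nu_i$.
Then
\begin{equation}\label{eq:strict}
 \mu_i\cdot(x_i-x_s)>0\qquad\text{for }s<i.
\end{equation}
Since $|Hy|_\infty\le|y|_1$, Lemma~\ref{lm:norming} applies to $u_i,\mu_i$ and
yields vectors $a_i,\omega_i$. We may replace $(a_i,\omega_i)$ by
$(-a_i,-\omega_i)$. Doing so successively where necessary, we arrange that
\begin{equation}\label{eq:sign}
 \omega_i\cdot a_{i-1}\le0\qquad\text{for }i\ge1.
\end{equation}

{\sc Step 2}. Let $\delta_i=\tau_i/(2m_i)$, with integers $m_i$ to be chosen. The
vertices of the polygon are the points
\[
 z_{ij}=(x_i+j\delta_iu_i,\ w_{ij}),\qquad 0\le i<m,\quad 0\le j<2m_i,
\]
in lexicographic order, followed by $(x_m,0)$. Here $w_{ij}=0$ for even $j$ and
$w_{ij}=\delta_ia_i$ for odd $j$. The edge starting at $z_{ij}$ is
$\delta_i(u_i,(-1)^ja_i)$, and it is normed by
$\xi_{ij}=(\mu_i,(-1)^j\omega_i)$. We must make $\xi_{ij}(z_{ij}-z_{i'j'})$
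positive whenever $(i',j')$ precedes $(i,j)$. Put
$\gamma_i=\mu_i\cdot u_i-|\omega_i\cdot a_i|>0$. There are four cases.
\begin{itemize}
\item If $i'=i$, this quantity is at least $\delta_i\gamma_i$.
\item If $i'<i$ and $j\ge1$, it is at least
$\delta_i\gamma_i-\delta_{i'}|\omega_i\cdot a_{i'}|$, by the first case
and~\eqref{eq:strict}.
\item If $i'=i-1$ and $j=0$, it is positive by~\eqref{eq:strict}
and~\eqref{eq:sign}.
\item If $i'\le i-2$ and $j=0$, it is at least
$\min_{s<i}\mu_i\cdot(x_i-x_s)-\delta_{i'}|\omega_i\cdot a_{i'}|$.
\end{itemize}
So it suffices to choose $\delta_{m-1},\delta_{m-2},\dots,\delta_0$ in this
order, each sufficiently small. We also require $\delta_i|a_i|_\infty\le D/2$.

{\sc Step 3}. The bound on the length follows from
$\|(u_i,\pm a_i)\|\ge|u_i|_\infty\ge1/2$. The bounds on the diameter and on the
distance between the endpoints follow from
$\|(x,w)\|\le2d(|x|_\infty+|w|_\infty)$. Finally, if $v_0=\nu_0$ is a coordinate
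vector, then $u_0=\mu_0\in\{-1,1\}^d$ and we may take $a_0=\omega_0=0$. The first
zigzag is then a straight segment of length at least $\tau_0$, and we delete its
interior vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $\alpha=\alpha(p)$ and let $d_0$ be given by Proposition~\ref{pr:chains}. Let
$d$ be the largest power of $2$ with $2d\le n$, and put
$k=\lfloor(d-d_0-1)/2\rfloor$. Then $k\ge n/8-d_0/2-1$. Adding zero coordinates,
we regard both chains of Proposition~\ref{pr:chains} as chains in $\R^d$.
Proposition~\ref{pr:lift} turns them into descent polygons in
$\ell_p^{2d}\subset\ell_p^n$. For these the ratios in (i) and (ii) are at least
\[
 \frac{2^{2^k}}{8d}\qquad\text{and}\qquad
 \frac{\exp(\alpha^22^{2^k}/32)}{4d}
\]
respectively. As $(\log2)/8>1/20$, they exceed $\exp_2(n/20)$ and $\exp_3(n/20)$
for all large $n$.
\end{proof}

\section{Inductive estimate of the length}\label{sec:upper}

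In this section all distances are Euclidean unless the norm $\|\cdot\|$ is
displayed, and $B$ is the closed Euclidean unit ball of the space under
consideration. Fix $c\in(0,1]$ and put
\[
 \eta_j=(c/16)^{20^j},\qquad j\ge0.
\]
Theorem~\ref{th:upper} will follow from the fact that a curve which keeps leaving
its convex hull at a definite angle gets far from the initial hull.

\begin{proposition}\label{pr:escape}
Let $y\colon[0,T]\to\R^n$ be $1$-Lipschitz and let $K\ni y(0)$ be compact and
convex. Suppose that for almost every $t$ there is $\nu\in B$ such that
\[
 \nu\cdot y'(t)\ge c,\qquad
 \nu\cdot(y(t)-x)\ge0\quad\text{for all }x\in K\cup y([0,t]).
\]
Then $\dist(y(t),K)\ge\eta_nT$ for some $t\in[0,T]$.
\end{proposition}

We postpone its proof and deduce the theorem first.

\begin{proof}[Proof of Theorem~\ref{th:upper}]
By John's theorem~\cite{Jo}, $E$ carries a Euclidean norm with
$|x|\le\|x\|\le\sqrt n\,|x|$. We may assume that $I$ is compact and $\theta$ is
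nonconstant. Let $y\colon[0,T]\to E$ be $\theta$ reversed and parametrized by
Euclidean arc length, so that $\ell(\theta)\le\sqrt n\,T$. A functional with
$\|\nu\|_*=1$ has $|\nu|\le\sqrt n$. Hence the functionals $\nu_t$, normalized in
the Euclidean norm, satisfy the hypothesis of Proposition~\ref{pr:escape} with
$c=n^{-1/2}$ and $K=\{y(0)\}$. Writing $\eta=\eta_n$, we get
$T\le\eta^{-1}\diam\theta$. Since $\log(1/\eta)=20^n\log(16\sqrt n)$, this
proves (i).

For (ii) put $\rho=\max_t|y(t)-z|>0$, $r=|y(T)-z|$ and $r_k=2^{-k}\rho$. Suppose
that $r\le r_m$ for some $m\ge1$. For $0\le k\le m$ let $t_k$ be the last time at
which $|y(t)-z|=r_k$. Then $|y(t)-z|\le r_k$ for $t\ge t_k$, and
$t_{k+1}-t_k\ge r_k/2$. As $z$ is a target, Proposition~\ref{pr:escape} applies on
$[t_k,t_{k+1}]$ with $K_k=\conv(\{z\}\cup y([0,t_k]))$. It gives
$s_k\in[t_k,t_{k+1}]$ with
\[
 \dist(y(s_k),K_k)\ge\eta r_k/2,\qquad 0\le k<m.
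\]
The points $w_k=(y(s_k)-z)/r_k$ belong to $B$. For $l<k$ the point $z+r_kw_l$
lies on the segment from $z$ to $y(s_l)$, hence in $K_k$. Therefore
$|w_k-w_l|\ge\eta/2$, and comparison of volumes gives $m\le(5/\eta)^n$. It follows
that $\rho\le2^{(5/\eta)^n+1}r$. Finally $T\le2\rho/\eta$ and
$r\le\|\theta(0)-z\|$, which proves (ii).
\end{proof}

To prove Proposition~\ref{pr:escape} by induction we need a class of objects that
is stable under projections. We replace $K$ by a general convex function $q$,
which plays the role of its support function, and we allow a drift $\varepsilon$
to absorb the errors of projection.

Consider a Euclidean space of dimension $j\ge0$, a $1$-Lipschitz curve $y$ on
$[0,T]$, $T>0$, with $y(0)=0$, a lower semicontinuous convex function
$q\colon B\to[0,\infty]$ with $q(0)=0$, and a number
$\varepsilon\in[0,2^{-j}]$. For $g\in B$ and $\delta\ge0$ set
\begin{align*}
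 u_t(g)&=g\cdot y(t)+\varepsilon t,&
 W_t(g)&=\max_{s\le t}\,(u_s(g)-q(g))_+,\\
 D_t(g)&=\max\bigl\{q(g),\ \max_{s\le t}u_s(g)\bigr\}-u_t(g),&
 N_t(\delta)&=\{g\in B\colon D_t(g)\le\delta\}.
\end{align*}
Thus $W_t$ is the growth of the support function, and $N_t(\delta)$ is the set of
approximate normals at time $t$.

\begin{definition}
The triple $(y,q,\varepsilon)$ is a \emph{system} if for almost every $t$ there
is $\nu\in B$ with $D_t(\nu)=0$ and $\nu\cdot y'(t)+\varepsilon\ge c$.
\end{definition}

The following facts are direct consequences of the definitions and of
$|u_t-u_s|\le2|t-s|$.
\begin{itemize}
\item[(A)] The function $D_t$ is nonnegative, convex and lower semicontinuous, and
$D_t(0)=0$. So $N_t(\delta)$ is compact and convex, contains $0$, and
$N_t(\lambda\delta)\supset\lambda N_t(\delta)$ for $0\le\lambda\le1$.
\item[(B)] $D_0=q$ and $D_t\le q+2t$. So $N_t(\delta+2t)\supset N_0(\delta)$.
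\item[(C)] $W_t$ is nondecreasing in $t$, $0\le W_t\le2t$, and $W_t=0$ outside
$N_0(2t)$.
\item[(D)] For $0\le t<t'\le T$, the triple $(y(t+\cdot)-y(t),D_t,\varepsilon)$
is a system on $[0,t'-t]$. Its functions $D$ and $W$ at time $s$ are $D_{t+s}$
and $W_{t+s}-W_t$.
\end{itemize}
Volume is always taken in the dimension of the relevant space; in dimension zero
a point has volume $1$.

\begin{proposition}\label{pr:induction}
Every system in dimension $j$ satisfies
\[
 \int_BW_T(g)\,dg\ge3\eta_j\,T\vol N_0(2T).
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pr:escape}]
Assume $T>0$ and $y(0)=0$. Take $q(g)=\max_{x\in K}g\cdot x$ and
$\varepsilon=0$. This is a system, and $N_0(2T)$ contains a neighbourhood of $0$.
The function $W_T$ vanishes outside this set and is at most
$\max_t\dist(y(t),K)$. Now apply Proposition~\ref{pr:induction}.
\end{proof}

\subsection{Base of induction}

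If $j=0$, the definition of a system gives $\varepsilon\ge c$. Hence
$W_T(0)=\varepsilon T\ge3\eta_0T$, which is Proposition~\ref{pr:induction} in
this case.

\subsection{Inductive step}

Let $j\ge1$, assume Proposition~\ref{pr:induction} in all smaller dimensions, and
write $\eta=\eta_{j-1}$. Call a set \emph{thin} if for some $i<j$ it lies within
distance $\eta_i/4$ of an $i$-dimensional linear subspace.

If a compact convex set $N\ni0$ is not thin, we can successively choose
$g_1,\dots,g_j\in N$ with $g_{i+1}$ at distance more than $\eta_i/4$ from the span
of $g_1,\dots,g_i$. The simplex spanned by $0$ and these points shows that
\begin{equation}\label{eq:fat}
 \vol N\ge\frac1{j!}\prod_{i<j}\frac{\eta_i}4
 \ge\frac1{j!}\prod_{i<j}\eta_i^2\ge\frac{\eta^3}{j!}.
\end{equation}
For thin sets we use the inductive hypothesis.

\begin{lemma}\label{lm:thin}
If $N=N_0(2T)$ is thin for a system in dimension $j$, then
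$\int_BW_T\ge\eta^6\,T\vol N$.
\end{lemma}

\begin{proof}
Let $N$ lie within distance $\eta_i/4$ of a subspace $F$ of dimension $i<j$, and
let $P$ be the orthogonal projection onto $F$.

{\sc Step 1}. Define
\[
 \bar y=Py,\qquad \bar\varepsilon=\varepsilon+\eta_i/4,\qquad
 \bar q(\bar g)=\min\{q(g)\colon g\in N,\ Pg=\bar g\},
\]
with $\bar q=\infty$ outside $PN$. The function $\bar q$ is convex and lower
semicontinuous, $\bar q(0)=0$, and $\bar\varepsilon\le2^{-i}$ because
$\eta_i\le2^{-i}$. We mark by a bar the objects associated with this triple in
$F$. In particular $\bar N_0(2T)=PN$. For $g\in N$ the function
\begin{equation}\label{eq:compare}
 t\longmapsto\bar u_t(Pg)-u_t(g)=\eta_it/4-(g-Pg)\cdot y(t)
\end{equation}
vanishes at $0$ and has derivative in $[0,\eta_i/2]$.

Let $\nu$ be given at time $t$ by the definition of a system. Then
$u_t(\nu)\ge u_s(\nu)$ for $s\le t$, and $q(\nu)\le u_t(\nu)\le2T$. So
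$\nu\in N$. By~\eqref{eq:compare}, $\bar D_t(P\nu)=0$ and
$P\nu\cdot\bar y'(t)+\bar\varepsilon\ge c$. Thus
$(\bar y,\bar q,\bar\varepsilon)$ is a system in $F$.

Put $\bar G=\{\bar W_T\ge\eta_iT\}\subset PN$. The inductive hypothesis and (C)
give
\[
 3\eta_iT\vol PN\le\int\bar W_T\le2T\vol\bar G+\eta_iT\vol PN,
\]
that is, $\vol\bar G\ge\eta_i\vol PN$.

{\sc Step 2}. Let $\bar g\in\bar G$. Choose $g\in N$ with $Pg=\bar g$ and
$q(g)=\bar q(\bar g)$. By~\eqref{eq:compare} there is a time $s$ with
$u_s(g)-q(g)\ge\eta_iT/2$. The function $u_s-q$ is concave and is at least $-3T$
on $N$. Consequently, with $\lambda=\eta_i/16$,
\begin{equation}\label{eq:spread}
 W_T\ge(1-\lambda)\frac{\eta_iT}2-3\lambda T\ge\frac{\eta_iT}4
 \qquad\text{on }(1-\lambda)g+\lambda N.
\end{equation}
We may assume $\vol N>0$. By Fubini's theorem, $N$ has a section
$S=N\cap P^{-1}(x)$ whose $(j-i)$-dimensional volume satisfies
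$\vol S\cdot\vol PN\ge\vol N$. By~\eqref{eq:spread}, the set
$G=\{W_T\ge\eta_iT/4\}$ contains a translate of $\lambda S$ in its fibre over each
point of $(1-\lambda)\bar G+\lambda x$. Since $(1-\lambda)^i\ge1/2$, we obtain
\[
 \vol G\ge(1-\lambda)^i\vol\bar G\cdot\lambda^{j-i}\vol S
 \ge\tfrac12\eta_i\lambda^{j-i}\vol N.
\]
Hence $\int_BW_T\ge\lambda^{j-i+2}\,T\vol N$. Finally $\lambda\ge\eta_i^2$, and
$2(j-i+2)20^i\le6\cdot20^{j-1}$ for all $i<j$. So $\lambda^{j-i+2}\ge\eta^6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:induction} in dimension $j$]
Recall that $\eta_j=\eta^{20}$. By Lemma~\ref{lm:thin} we may assume that
$N_0(2T)$ is not thin. Put
\[
 \Phi(t)=\int_BW_t(g)\,dg,\qquad b=\frac{\eta^9}{3^j\,j!}.
\]
We claim that for almost every $t\in[0,T/2]$ there is $s\in(t,T]$ with
\begin{equation}\label{eq:window}
 \Phi(s)-\Phi(t)\ge b\,(s-t).
\end{equation}
By (B), the set $N_t(3T)$ is not thin. There are two cases.

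Suppose that $N_t(\delta)$ is thin for some $\delta$ of the form $2^{-k}T$,
$k\ge0$, and take the largest such $\delta$. Then $N_t(3\delta)$ is not thin. By
(A) and~\eqref{eq:fat}, $\vol N_t(\delta)\ge3^{-j}\eta^3/j!$.
Lemma~\ref{lm:thin}, applied through (D) to the interval $[t,t+\delta/2]$,
gives~\eqref{eq:window} with $s=t+\delta/2$.

Otherwise~\eqref{eq:fat} holds for all the sets $N_t(2^{-k}T)$, and therefore for
their intersection $N_t(0)$. For almost every such $t$ we have a vector
$\nu\in N_t(0)$ with $\nu\cdot y'(t)+\varepsilon\ge c$. Each
$g\in(1-c/4)\nu+(c/4)N_t(0)$ satisfies $D_t(g)=0$ and
$g\cdot y'(t)+\varepsilon\ge c/2$. For these $g$ we have
$W_s(g)-W_t(g)\ge u_s(g)-u_t(g)$ when $s>t$. By Fatou's lemma,
\[
 \liminf_{s\downarrow t}\frac{\Phi(s)-\Phi(t)}{s-t}
 \ge\frac c2\Bigl(\frac c4\Bigr)^j\frac{\eta^3}{j!}\ge\frac{\eta^5}{j!}>b .
\]
This proves the claim.

The intervals $[t,s]$ in~\eqref{eq:window} cover almost all of $[0,T/2]$. By
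Vitali's covering lemma, some disjoint subfamily has total length at least
$T/10$. As $\Phi$ is nonnegative and nondecreasing, $\Phi(T)\ge bT/10$. Using
$\vol N_0(2T)\le2^j$, we conclude that
\[
 \Phi(T)\ge\frac{\eta^9}{10\cdot6^j\,j!}\,T\vol N_0(2T)
 \ge3\eta^{20}\,T\vol N_0(2T),
\]
because $\eta^{-11}\ge16^{11\cdot20^{j-1}}\ge30\cdot6^j\,j!$.
\end{proof}

\appendix

\section{An auxiliary lemma}

It remains to turn descent polygons into gradient curves.

\begin{lemma}\label{lm:function}
Let $z_0,\dots,z_m$ be a descent polygon in $E$.
\begin{itemize}
\item[(i)] There is a piecewise affine convex function $f$ with $f(z_0)=\min f$
such that the polygonal line from $z_m$ to $z_0$, suitably parametrized, is a
gradient curve of $f$. The function $f$ is affine near each interior point of
each edge.
\item[(ii)] For each $i<m$, the unique point of $\conv\{z_0,\dots,z_i\}$ nearest
to $z_{i+1}$ is $z_i$.
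\end{itemize}
\end{lemma}

\begin{proof}
Normalize the functionals in~\eqref{eq:polygon} by $\|\xi_i\|_*=1$. Put $f_0=0$
and define successively
\[
 A_i(x)=f_i+M_i\,\xi_i(x-z_i),\qquad f_{i+1}=A_i(z_{i+1}).
\]
By~\eqref{eq:polygon} we can take $M_i>0$ so large that
\[
 A_i(z_s)<f_s\quad\text{and}\quad A_s(z_{i+1})<f_{i+1}\qquad\text{for all }s<i.
\]
Then $A_s(z_i)\le f_i$ for all $s$ and $i$, with equality only for
$s\in\{i-1,i\}$. Let $f=\max\{0,A_0,\dots,A_{m-1}\}$. We have $f(z_0)=0=\min f$,
and $f=A_i$ near each interior point of $[z_iz_{i+1}]$. Traversing this edge from
$z_{i+1}$ to $z_i$ with speed $M_i$, for $i=m-1,\dots,0$, gives a gradient curve
of $f$. This proves (i).

If $x\in\conv\{z_0,\dots,z_i\}$ and $x\ne z_i$, then
$\|z_{i+1}-x\|\ge\xi_i(z_{i+1}-x)>\xi_i(z_{i+1}-z_i)=\|z_{i+1}-z_i\|$, which is
(ii).
\end{proof}

\begin{remark}\label{rm:smooth}
For $E=\ell_p^n$, $1<p<\infty$, the curve just constructed is the only gradient
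curve of $f$ from $z_m$. Indeed, the equation reads $\theta'=-J(\xi)$ with
$\xi\in\partial f(\theta)$, where $J$, the differential of
$\frac12\|\cdot\|_*^2$, is single-valued and monotone. So the velocity is
determined wherever $f$ is locally affine. Near an inner vertex $z_i$ we have
$f=\max\{A_{i-1},A_i\}$, and the subgradients are $g+\lambda\Delta$, where
$g=dA_{i-1}$, $\Delta=dA_i-dA_{i-1}$ and $0\le\lambda\le1$. By monotonicity,
\[
 \Delta(J(g+\lambda\Delta))\ge\Delta(J(g))>0,
\]
the last inequality because $J(g)$ is a positive multiple of $z_i-z_{i-1}$ and
$A_i(z_{i-1})<A_{i-1}(z_{i-1})$. Hence every gradient curve through $z_i$ crosses
the hyperplane $\{A_i=A_{i-1}\}$ transversally and continues along the next edge.

The same inequality applies to a mollification of $f$ at scale $\rho$. Its
gradient curve from $z_m$ crosses a layer of thickness $O(\rho)$ around each of
these hyperplanes in time $O(\rho)$, and is parallel to the edges in between. So
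the polygon is a limit of gradient curves of $C^\infty$ convex functions.
\end{remark}

\end{document}
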